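\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\man}{\mathcal{M}}
\newcommand{\meta}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Embeddedness of complete locally convex hypersurfaces in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\man^n$, $n\geq 2$, be any complete Riemannian manifold. We show that a complete locally convex hypersurface of $\man^n\times\R$ containing no complete ambient geodesic bounds an immersed convex body. When $\man^n$ is simply connected with $1/4\leq K\leq 1$, we prove that every complete locally convex hypersurface is properly embedded, apart from vertical cylinders when $n=2$, and we determine its topology. The constant $1/4$ cannot be lowered in any dimension. We also obtain the Hadamard--Stoker theorem over every Hadamard manifold, with no assumption on the height function.
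\end{abstract}

\section{Introduction}

By theorems of Hadamard \cite{H} and Stoker \cite{St}, a complete surface of positive curvature immersed in $\R^3$ bounds a convex body and is topologically a sphere or a plane. Sacksteder \cite{Sa} showed, in every dimension, that it suffices to have nonnegative curvature and one point of strict convexity. Closed hypersurfaces were studied by do Carmo and Warner \cite{CW} in space forms, by Alexander \cite{A} in Hadamard manifolds, and by Eschenburg \cite{Es} in nonnegative curvature; see Ghomi \cite{G} for recent progress. The noncompact case is more sensitive to the ambient space: the coverings of a tube about a geodesic of $\Hy^3$ are complete and strictly convex.

For strictly convex hypersurfaces of a product $\man^n\times\R$, the Hadamard--Stoker theorem was proved for $\man=\Hy^2$ in \cite{EGR}, and for Hadamard surfaces in \cite{EO,ER}. Oliveira and Schweitzer \cite{OS} proved it for $\man=\Hy^n$ and asked about general Hadamard manifolds. De Lima \cite{L} treated these, and $\Sp^n$, when $n\geq3$ and the height function has a critical point. Espinar and Rosenberg \cite[Theorem 2.4]{ER} proved the theorem for properly immersed hypersurfaces when $\man$ is simply connected and strictly $1/4$-pinched. Over an arbitrary base, a recent theorem of Alencar and Batista \cite[Theorem B]{AB} implies that a closed strictly convex hypersurface bounds an immersed domain.

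Throughout, $\man^n$ is complete and connected, $n\geq2$, and hypersurfaces are smooth, connected and immersed. A hypersurface is \emph{locally convex} (resp.\ \emph{strictly convex}) if its principal curvatures are nonnegative (resp.\ positive) for a global unit normal. We consider three kinds of base:
\begin{itemize}
\item arbitrary complete manifolds;
\item weakly $1/4$-pinched manifolds, where we remove from the theorem of \cite{ER} the properness, the strictness of the convexity and the strictness of the pinching;
\item simply connected manifolds without conjugate points, e.g., Hadamard manifolds.
\end{itemize}

Section \ref{S:product} contains the result on which the others rest. We say that $\Sigma$ \emph{contains a complete geodesic} if some curve $\R\to\Sigma$ is mapped to a nonconstant geodesic of $\man\times\R$. This never happens when $\Sigma$ is strictly convex.

\begin{quote}
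{\bf Theorem \ref{T:fill} (short form):} {\it A complete locally convex hypersurface of $\man^n\times\R$ containing no complete geodesic is the boundary of a complete convex $(n+1)$-manifold isometrically immersed in $\man^n\times\R$.}
\end{quote}

The earlier proofs sweep $\Sigma$ with totally geodesic hypersurfaces. In general there are no vertical ones, and the horizontal ones need not have a first contact with $\Sigma$. We work instead with the manifold of vertical chords of $\Sigma$. As a first application, $\Sigma$ has no self-intersections if every geodesic loop of $\man$ has positive index, and it is properly embedded if $\man$ is a simply connected symmetric space (Theorem \ref{T:loops}).

In Section \ref{S:pinched} we settle the pinched case.

\begin{quote}
{\bf Theorem \ref{T:pinched}:} {\it Let $\man^n$ be simply connected with $1/4\leq K\leq1$, and let $\Sigma$ be a complete locally convex hypersurface of $\man^n\times\R$. If $n=2$, assume $\Sigma$ is not a vertical cylinder. Then $\Sigma$ is properly embedded. It is a slice, a vertical cylinder over an embedded $(n-1)$-sphere, a topological $n$-sphere, or a copy of $\R^n$ with a top or bottom end.}
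\end{quote}

\begin{quote}
{\bf Theorem \ref{T:sharp}:} {\it For every $n\geq2$ and $0<\delta<1/4$ there is a metric on $\Sp^n$ with $\delta\leq K\leq1$ for which $\Sp^n\times\R$ contains a strictly convex immersed sphere that is not embedded.}
\end{quote}

Section \ref{S:noconj} answers the question of \cite{OS} without further hypotheses on $\Sigma$.

\begin{quote}
{\bf Theorem \ref{T:Hadamard}:} {\it Let $\man^n$ be simply connected and without conjugate points. A complete locally convex hypersurface of $\man^n\times\R$ containing no complete geodesic is properly embedded, bounds a convex set, and is homeomorphic to $\Sp^n$ or $\R^n$.}
\end{quote}

There we also show that Sacksteder's hypothesis, one point of strict convexity, does not give embeddedness even in $\Hy^n\times\R$.

\section{Product spaces}\label{S:product}

\subsection{On convex domains and vertical sections}

Let $X$ be a complete Riemannian manifold. A \emph{domain over $X$} is a manifold $D$ without boundary, together with a local diffeomorphism $F:D\to X$. We give $D$ the pulled back metric and identify its tangent vectors with their images. We write $\gamma_\eta$ for the maximal geodesic of $D$ with initial velocity $\eta$. For $\eta$ in the unit tangent bundle $SD$, the \emph{exit time} $e(\eta)\in(0,\infty]$ is the right endpoint of the interval of definition of $\gamma_\eta$. The function $e$ is lower semicontinuous.

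\begin{definition}\label{D:convex}
A connected domain $D$ is convex if the following holds: whenever $\gamma_k:[0,1]\to D$ are geodesics, $\gamma_k'(0)\to\eta\in TD$ and $\gamma_k(1)$ converges in $D$, the geodesic $\gamma_\eta$ is defined on $[0,1]$.
\end{definition}

It suffices to check that $\gamma_\eta$ is defined on $[0,1)$, because for small $\delta$ the arcs $\gamma_k([1-\delta,1])$ eventually lie in a fixed compact subset of $D$.

Call an open ball $B\subset X$ \emph{small} if any two of its points are joined by exactly one geodesic in $B$, and this geodesic is minimizing and depends smoothly on its endpoints. A geodesic segment has \emph{index zero} if its index form is nonnegative, that is, if no interior point is conjugate to the initial one. This property passes to limits. The next lemma is a version of the classical local-to-global argument of Tietze and Nakajima.

\begin{lemma}\label{L:convex}
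Let $D$ be a convex domain over $X$, and extend $F$ to the metric completion $\overline D$.
\begin{enumerate}
\item[(a)] If $B$ is a small ball, $F$ maps each component $V$ of $F^{-1}(B)$ isometrically onto a convex open subset of $B$.
\item[(b)] $\overline D$ is a length space, locally isometric to convex subsets of $X$, and its closed bounded sets are compact. Shortest paths are mapped to geodesics. A shortest path which meets $D$ lies in $D$, except possibly for its endpoints.
\item[(c)] Any two points of $\overline D$ are joined by a shortest path whose image has index zero. Every shortest path which meets $D$ has this property.
\item[(d)] The exit time $e:SD\to(0,\infty]$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $a\in V$. The set of points joined to $a$ by a geodesic in $V$ is open, since $B$ is small and $F$ is a local diffeomorphism. It is closed in $V$ by Definition \ref{D:convex}. Hence it is all of $V$, and (a) follows.

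Identify $V$ with $F(V)$. We will use that
\begin{equation}\label{E:segment}
a\in V,\quad b\in\overline V\cap B\quad\Longrightarrow\quad [a,b)\subset V .
\end{equation}
Indeed, let $m\in(a,b)$, and let $b'\in V$ be close to $b$. The geodesic from $b'$ through $m$ continues to a point close to $a$, so $m\in V$.

(b) Let $q\in\overline D$, and let $B$ be a small ball of radius $r$ about $F(q)$. The points of $D$ within $r/4$ of $q$ lie in a single component $V$. So a neighborhood of $q$ is isometric to a neighborhood of $F(q)$ in $\overline V$. Thus $\overline D$ is a complete locally compact length space, and (b) follows from the Hopf--Rinow theorem and \eqref{E:segment}.

(c) A shortest path contained in $D$ has index zero. Both assertions follow by taking limits.

(d) Suppose $\eta_k\to\eta$, $e(\eta)=\ell<\infty$ and $e(\eta_k)>\ell+\delta$. Let $B$ be a small ball about $\exp(\ell\eta)\in X$, and decrease $\delta$ below its radius and below $\ell$. For large $k$, the arc $\gamma_{\eta_k}([\ell-\delta,\ell+\delta])$ lies in the component $V$ containing $\gamma_\eta(\ell-\delta)$. By \eqref{E:segment}, $\gamma_\eta$ extends beyond $\ell$, a contradiction.
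\end{proof}

Now let $f=(\Pi,h):\Sigma\to\man\times\R$ be a complete locally convex hypersurface, with unit normal $N$ and shape operator $A=-\overline\nabla N\geq0$. Set $\nu=\meta{N}{\partial_t}$ and $T=\nabla h=\partial_t-\nu N$. Since $\partial_t$ is parallel,
\begin{equation}\label{E:basic}
\nabla T=\nu A,\qquad \nabla\nu=-AT .
\end{equation}
The flow $\phi_r$ of $T$ is complete because $|T|\leq1$, and $\nu$ is nonincreasing along it. If $\nu\equiv0$, this flow shows that $\Sigma=S\times\R$, with $S$ a complete locally convex hypersurface of $\man$. We then call $\Sigma$ a \emph{vertical cylinder}. The sets
$$\Sigma_+=\{\nu>0\},\qquad \Sigma_-=\{\nu<0\}$$
are domains over $\man$ by means of $\Pi$. Geodesics and convexity in $\Sigma_\pm$ refer to the metric pulled back from $\man$.

We need Bishop's theorem \cite{Bi}: \emph{each point $p$ of a locally convex hypersurface has an embedded neighborhood $O$ such that the ambient exponential map sends a neighborhood of $0$ in $T_pO$ into the closed side of $O$ opposite to $N$.}

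As in \cite{EGR}, we cut $\Sigma$ with vertical planes, although here they have codimension $n-1$. Let $\mathcal T$ be the manifold of pairs $(p,\xi)$, with $p\in\Sigma$ and $\xi\in T_{\Pi(p)}\man$ a unit vector, such that
$$(\meta{N}{\xi},\nu)=\mu\,(-\sin\theta,\cos\theta)\quad\text{with }\mu>0 .$$
The vector $\cos\theta\,\xi+\sin\theta\,\partial_t$ is tangent to $\Sigma$. Moving $p$ with this velocity, and $\xi$ by parallel transport, defines a smooth vector field on $\mathcal T$. We call its integral curves $(p(\sigma),\xi(\sigma))$ \emph{sections}. They depend smoothly on their initial data.

Let $\gamma$ be the geodesic of $\man$ with $\gamma'(0)=\xi(0)$. Then $f(p(\sigma))=(\gamma(s(\sigma)),t(\sigma))$ and $\xi(\sigma)=\gamma'(s(\sigma))$, where $s(0)=0$ and
\begin{equation}\label{E:section}
s'=\cos\theta,\qquad t'=\sin\theta,\qquad \mu\,\theta'=\meta{Ap'}{p'}\geq0 .
\end{equation}
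The plane curve $(s(\sigma),t(\sigma))$ is the \emph{trace} of the section. Replacing $\xi$ by $-\xi$ reverses the curve $p(\sigma)$.

\begin{lemma}\label{L:sections}
Every section is defined for all $\sigma\in\R$. The function $h$ is convex on $\Sigma_+$ and concave on $\Sigma_-$, and each component of $\Sigma_\pm$ is a convex domain over $\man$.
\end{lemma}

\begin{proof}
Suppose a section stops at a finite time $\sigma_0$. By completeness, $p(\sigma)\to p_0$ and $s(\sigma)\to s_0$, and necessarily $(p_0,\gamma'(s_0))\notin\mathcal T$. So the totally geodesic plane $P(s,t)=(\gamma(s),t)$ is tangent to $\Sigma$ at $p_0$. By Bishop's theorem, $P$ maps a neighborhood of $(s_0,h(p_0))$ to one side of a neighborhood $O$ of $p_0$. But $P$ crosses $O$ transversally at $p(\sigma)$ for $\sigma$ near $\sigma_0$, a contradiction.

The geodesics of $\Sigma_\pm$ are the arcs of sections on which $\pm\cos\theta>0$, parametrized by $s$. Along them $dh/ds=\tan\theta$, so \eqref{E:section} gives the assertion on $h$.

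Finally, let $\gamma_k:[0,\ell_k]\to\Sigma_+$ be unit speed geodesics whose initial vectors and endpoints converge, with $\ell_k\to\ell>0$. The functions $u_k=h\circ\gamma_k$ are convex, and $u_k(0)$, $u_k'(0)$, $u_k(\ell_k)$ are bounded. So, for each $\ell'<\ell$, the $u_k'$ are uniformly bounded on $[0,\ell']$. The corresponding sections therefore reach $s=\ell'$ after a bounded length, with $\cos\theta$ bounded away from zero, and so does the limit section. Hence the limit geodesic is defined on $[0,\ell)$. The argument for $\Sigma_-$ is symmetric.
\end{proof}

\begin{lemma}\label{L:dichotomy}
Suppose $\Sigma_+\neq\emptyset$ and no trajectory of $T$ meets both $\Sigma_+$ and $\Sigma_-$. Then $\nu\geq0$, every compact subset of $\Sigma$ is carried into $\Sigma_+$ by $\phi_{-r}$ for large $r$, and $\Sigma_+$ is connected.
\end{lemma}

\begin{proof}
Let $G$ be the union of the trajectories which meet $\Sigma_+$. It is open and invariant, and $\nu\geq0$ on $\overline G$. Suppose $G\neq\Sigma$. Choose a smooth path $\alpha:[0,1]\to\overline G$ with $\nu_0=\nu(\alpha(0))>0$ and $\alpha(1)\notin G$. Then $\nu$ vanishes on the trajectory of $\alpha(1)$. Since $|T|^2=1-\nu^2$, for $r>0$ we have
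$$h(\phi_{-r}\alpha(1))=h(\alpha(1))-r,\qquad h(\phi_{-r}\alpha(0))\geq h(\alpha(0))-(1-\nu_0^2)\,r .$$
So the length of $\phi_{-r}\circ\alpha$ tends to infinity. But $\nabla T=\nu A\geq0$ on $\overline G$, so this length is nonincreasing in $r$. Hence $G=\Sigma$.

The open sets $\phi_r(\Sigma_+)$ increase with $r$ and cover $\Sigma$, which gives the second assertion. Applying it to a path between two points of $\Sigma_+$, whose backward trajectories stay in $\Sigma_+$, gives the third.
\end{proof}

\subsection{The result}

\begin{theorem}\label{T:fill}
Let $f:\Sigma\to\man^n\times\R$ be a complete locally convex hypersurface. Assume one of the following:
\begin{enumerate}
\item[(i)] $\Sigma$ contains no complete geodesic;
\item[(ii)] $\man$ is compact with positive Ricci curvature, and $\Sigma$ is not a vertical cylinder.
\end{enumerate}
Then, possibly after the reflection $t\mapsto-t$, there are a convex domain $D$ over $\man$, a smooth convex function $u$ on $D$, and a function $v>u$, either smooth and concave or identically $+\infty$, with the following properties. The set
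$$W=\{(z,t)\in D\times\R:\ u(z)<t<v(z)\}$$
is a convex domain over $\man\times\R$. Its completion $\Omega$ is its closure in $\overline D\times\R$, and is a smooth manifold with boundary $\Sigma$. The natural map $F:\Omega\to\man\times\R$ is an isometric immersion extending $f$, and $N$ points into $\Omega$. The graphs of $u$ and $v$ are $\Sigma_+$ and $\Sigma_-$.
\end{theorem}

\begin{proof}
In both situations $\nu\not\equiv0$. We distinguish two cases.

\begin{quote}
{\bf Case 1:} {\it No trajectory of $T$ meets both $\Sigma_+$ and $\Sigma_-$.}
\end{quote}

After a reflection, $\Sigma_+\neq\emptyset$. By Lemmas \ref{L:sections} and \ref{L:dichotomy}, $\nu\geq0$ and $D=\Sigma_+$ is a convex domain. Set $x(z)=z$, $u=h$ and $v=+\infty$.

\begin{quote}
{\bf Case 2:} {\it Some trajectory of $T$ meets both $\Sigma_+$ and $\Sigma_-$.}
\end{quote}

Consider the manifold of vertical chords
$$Z=\{(x,y)\in\Sigma_+\times\Sigma_-:\ \Pi(x)=\Pi(y),\ h(x)<h(y)\},$$
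which is a domain over $\man$. Write $z=(x(z),y(z))$, $u=h\circ x$, $v=h\circ y$ and $w=v-u$. A geodesic of $Z$ is a pair of geodesics of $\Sigma_+$ and $\Sigma_-$ with the same projection, along which $w>0$. Since $w$ is concave along any such pair, Lemma \ref{L:sections} shows that the components of $Z$ are convex.

Given a unit vector $\xi\in T_zZ$, follow the section from $(x(z),\xi)$, with $\theta(0)\in(-\pi/2,\pi/2)$. We say that $\xi$ is \emph{closing} if for some $\sigma_1>0$
$$p(\sigma_1)=y(z),\qquad s(\sigma_1)=0,\qquad \theta(\sigma_1)\in(\pi/2,3\pi/2).$$
As $\theta$ is nondecreasing, the trace on $[0,\sigma_1]$ then consists of a convex graph over an interval $[0,\ell)$, an upward vertical segment (possibly a point) at $s=\ell$, and a concave graph over $[0,\ell)$. By concavity, the second graph lies strictly above the first. Hence $e(\xi)=\ell<\infty$.

\begin{quote}
{\bf Claim 1:} {\it There is a closing vector.}
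\end{quote}

{\it Proof of Claim 1:} Take a point $p$ with $\nu(p)=0$ on a trajectory meeting $\Sigma_+$ and $\Sigma_-$. The section through $(p,-N(p))$ starts with $\theta=\pi/2$. The arc on which $\theta=\pi/2$ is a piece of that trajectory along which $\nu=0$, so it is compact. Choose points $x$ just before this arc and $y$ just after it, with the same value of $s$. Between them $0<\theta<\pi$, so $h(x)<h(y)$. Thus $(x,y)\in Z$, and the section provides a closing vector there.

\medskip
From now on, $D$ is a component of $Z$ which has a closing vector.

\begin{quote}
{\bf Claim 2:} {\it The closing vectors form an open and closed subset of $\{\xi\in SD: e(\xi)<\infty\}$.}
\end{quote}

{\it Proof of Claim 2:} Let $\xi\in T_zD$ be closing, and let $\xi'\in T_{z'}D$ be close to it. Since $s'(\sigma_1)\neq0$, the section from $(x(z'),\xi')$ returns to $s=0$ at a time near $\sigma_1$. It does so at a point near $y(z)$ which lies over $\Pi(y(z'))$. As $\Pi$ is injective near $y(z)$, this point is $y(z')$. So $\xi'$ is closing.

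Now let closing vectors $\xi_k$ converge to $\xi\in T_zD$, with $e(\xi)<\infty$. By Lemma \ref{L:convex}(d), the $e(\xi_k)$ are bounded. The closing arc of $\xi_k$ is a convex arc in the strip $0\leq s\leq e(\xi_k)$, and it lies between the tangent lines at its endpoints, which converge to nonvertical lines. So these arcs have bounded length. Passing to a subsequence, we find $\sigma_1$ for which the section from $(x(z),\xi)$ has $p(\sigma_1)=y(z)$, $s(\sigma_1)=0$ and $\theta(\sigma_1)\in[\pi/2,3\pi/2]$. The extreme values are excluded since $\nu(y(z))<0$. So $\xi$ is closing.

\begin{quote}
{\bf Claim 3:} {\it Every $\xi\in SD$ with $e(\xi)<\infty$ is closing.}
\end{quote}

{\it Proof of Claim 3:} Define $\varphi=1/e$ on closing vectors and $\varphi=-1/e$ on the others, where $1/\infty=0$. By Claim 2 and Lemma \ref{L:convex}(d), $\varphi$ is continuous on $SD$. Next,
\begin{equation}\label{E:exit}
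e(\xi)<\infty\quad\Longleftrightarrow\quad (w\circ\gamma_\xi)'(s)<0\ \text{ for some } s\in[0,e(\xi)).
\end{equation}
The implication from right to left holds because $w$ is concave and positive. Conversely, suppose $e(\xi)<\infty$ and $w'\geq0$ along $\gamma_\xi$. Then $w\geq w(0)$ and $u'(0)\leq u'\leq v'\leq v'(0)$. Since sections are complete, both graphs continue past $s=e(\xi)$, with $w>0$. This is absurd.

If $dw\neq0$ at $z$, then by \eqref{E:exit} $\varphi$ does not vanish on the open hemisphere $\{\xi\in S_zD:dw(\xi)<0\}$. We call $z$ \emph{positive} or \emph{negative} according to the sign of $\varphi$ there. This sign is locally constant on $\{dw\neq0\}$. Also, $\varphi(\gamma_\xi'(s))$ keeps its sign along a geodesic with finite exit time. So, by \eqref{E:exit}, there is a positive point $z_0$, and if the claim fails there is a negative point $z_1$. Suppose this is so.

\smallskip
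{\it Assume (i).} Along a geodesic $\R\to D$, the function $w$ would be constant. Then $u=v-w$ would be affine, and $\Sigma$ would contain a complete geodesic. Hence $\varphi(\xi)$ and $\varphi(-\xi)$ never vanish together, and
$$\Psi(\xi)=\big(\varphi(\xi)+\varphi(-\xi)\big)+i\big(\varphi(\xi)-\varphi(-\xi)\big)$$
defines a continuous map $SD\to\mathbb C\setminus\{0\}$ with $\Psi(-\xi)=\overline{\Psi(\xi)}$. At $z_0$, one of the vectors $\pm\xi$ lies in the closed hemisphere $\{dw\leq0\}$, on which $\varphi\geq0$. So $\Psi$ takes no negative real value over $z_0$. Likewise it takes no positive real value over $z_1$.

Join these points by a path $z_r$, $0\leq r\leq1$. Since $n\geq2$, there are orthonormal fields $E_1,E_2$ along it. Let $\vartheta(r,\alpha)$ be a continuous argument of $\Psi(\cos\alpha\,E_1(r)+\sin\alpha\,E_2(r))$ on $[0,1]\times\R$, chosen with $|\vartheta(0,\cdot)|<\pi$. The sum $\vartheta(r,\alpha)+\vartheta(r,\alpha+\pi)$ lies in $2\pi\mathbb Z$, so it is constant, and taking $r=0$ shows that it is zero. Therefore $\vartheta(1,\cdot)$ vanishes somewhere. This gives a positive real value of $\Psi$ over $z_1$, a contradiction.

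\smallskip
{\it Assume (ii).} Since $D$ is connected and both signs occur, $w$ has a critical point $z_*$. By concavity, $m=w(z_*)$ is the maximum of $w$, and $\{dw\neq0\}=\{w<m\}$.

We show that $D_\epsilon=\{w\geq m-\epsilon\}$ is compact for small $\epsilon>0$. Otherwise there are points $a_k$ leaving every compact subset of $D$, with $w(a_k)\to m$. Join $z_*$ to $a_k$ by a shortest geodesic, with direction $\xi_k$ and length $\ell_k$. The $\ell_k$ are bounded by Myers' estimate, so we may assume $\xi_k\to\xi$ and $\ell_k\to\ell$. By concavity, $w\circ\gamma_\xi=m$ on $[0,\min\{\ell,e(\xi)\})$. Now \eqref{E:exit} forces $e(\xi)>\ell$, so $a_k\to\gamma_\xi(\ell)\in D$, which is absurd.

Take $\epsilon$ so small that also $z_0,z_1\notin D_\epsilon$. The manifold $D_\epsilon$ is compact and connected, with positive Ricci curvature and smooth locally convex boundary. Its boundary is connected by Frankel's argument \cite{F}: the second variation along parallel fields would shorten a shortest path between different boundary components. Geodesics from $z_0$ and $z_1$ to $z_*$ reach $\partial D_\epsilon$ within $\{w<m\}$. So $z_0$ and $z_1$ have the same sign, a contradiction. This proves Claim 3.

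\medskip
We now treat both cases together. A geodesic of $D\times\R$ with endpoints in $W$ lies in $W$, because $u$ is convex and $v$ is concave. Hence $W$ is a convex domain, and its completion $\Omega$ is its closure in $\overline D\times\R$. Write $\partial\Omega=\Omega\setminus W$.

\begin{quote}
{\bf Claim 4:} {\it $\Omega$ is a smooth manifold with boundary $\partial\Omega$, and $F$ is an immersion. There is a local isometry $\beta:\partial\Omega\to\Sigma$ with $f\circ\beta=F$, under which $N$ is the inner normal.}
\end{quote}

{\it Proof of Claim 4:} For a unit vector $\xi\in T_zD$, consider the open convex plane set
$$Q_\xi=\{(s,t):\ -e(-\xi)<s<e(\xi),\ \ u(\gamma_\xi(s))<t<v(\gamma_\xi(s))\}.$$
In Case 1, the section through $(x(z),\xi)$ is complete and has $|\theta|\leq\pi/2$. Its trace is the graph of $u\circ\gamma_\xi$, continued by vertical rays if $\theta$ reaches $\pm\pi/2$. So the trace is $\partial Q_\xi$. In Case 2, Claim 3 shows that the traces of the sections through $(x(z),\xi)$ and $(y(z),\xi)$ make up $\partial Q_\xi$. These are the same section if one of $e(\pm\xi)$ is finite, and it closes up after one turn if both are. In all cases each point of $\partial Q_\xi$ corresponds to exactly one point of $\Sigma$.

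A nonvertical geodesic $\gamma_\eta$ of $W$ is a straight line in some $Q_\xi$. If $e(\eta)<\infty$, it ends on $\partial Q_\xi$. Let $b(\eta)\in\Sigma$ be the corresponding point. A line coming from the interior of a convex plane set crosses the boundary transversally, so $\meta{\gamma_\eta'}{N}<0$ at $b(\eta)$. By this transversality and the smooth dependence of sections on their initial data, $b$ is continuous on the open set of nonvertical vectors with finite exit time.

Let $q\in\partial\Omega$. Take a small ball $B$ about $F(q)$, and the component $V$ of $W\cap F^{-1}(B)$ adjacent to $q$, which we regard as a convex subset of $B$. Choose $o\in V$ off the vertical line through $F(q)$. Let $\eta$ be the direction from $o$ to $q$, and set $\beta(q)=b(\eta)$. This point varies continuously with $o$ in the discrete set $f^{-1}(F(q))$. The admissible points $o$ form a connected set, since $\dim V\geq3$. So $\beta(q)=b(\eta)$ for every nonvertical geodesic $\gamma_\eta$ ending at $q$.

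By transversality, a small neighborhood $O$ of $\beta(q)$ in $\Sigma$ is a graph in polar coordinates about $o$. By continuity of $b$, the geodesics from $o$ with directions near $\eta$ leave $V$ exactly on $f(O)$. As $V$ is convex, it coincides near $F(q)$ with the side of $f(O)$ into which $N$ points, and $\beta=(f|_O)^{-1}\circ F$ near $q$. This proves Claim 4.

\begin{quote}
{\bf Claim 5:} {\it $\beta$ is a diffeomorphism.}
\end{quote}

{\it Proof of Claim 5:} The boundary of $\Omega$ is nonempty and complete, so $\beta$ is a covering map on each of its components. It suffices to find a point with only one preimage. Observe that the points of $\partial Q_\xi$ with $\nu>0$ are those on the graph of $u$, and the points with $\nu<0$ are those on the graph of $v$. In Case 1, it follows that the only preimage of $p\in\Sigma_+$ is $(p,u(p))$.

In Case 2, take $p$ with $\nu(p)=0$, and suppose $\beta(q)=\beta(q')=p$. Move from $q$ and $q'$ the same small distance $\epsilon$ along the inner normals, which are horizontal. We reach points $(z,h(p))$ and $(z',h(p))$ of $W$. By the definition of $b$, the points $x(z)$ and $y(z)$ are obtained by following the section through $(p,-N(p))$ backward and forward until $s$ first equals $-\epsilon$. The same description holds for $z'$. Hence $z=z'$, and then $q=q'$.

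\medskip
This proves Claim 5. The observation made in its proof also gives the last assertion of the Theorem.
\end{proof}

\subsection{Applications}

A \emph{geodesic loop} is a nonconstant geodesic segment with equal endpoints; it may have a corner there. We call a subset of $\man\times\R$ \emph{convex} if any two of its points are joined in it by a minimizing geodesic of $\man\times\R$.

\begin{theorem}\label{T:loops}
Let $f:\Sigma\to\man^n\times\R$ be a complete locally convex hypersurface containing no complete geodesic.
\begin{enumerate}
\item[(a)] If $\man$ has no geodesic loop of index zero, then $f$ is injective.
\item[(b)] If every geodesic of index zero in $\man$ is minimizing, then $\Sigma$ is properly embedded and bounds a convex set.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be given by Theorem \ref{T:fill}. By Lemma \ref{L:convex}(c), distinct points $p,q\in\Omega$ are joined by a shortest path whose image in $\man\times\R$ has index zero. The projection of this image to $\man$ has index zero too. If $F(p)=F(q)$, the projection is a geodesic loop, which proves (a). In (b) the image is minimizing, so $F$ preserves distances. As $\Omega$ is complete, $F$ is a proper embedding onto a convex set.
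\end{proof}

The hypothesis of (b) says that geodesics minimize up to their first conjugate point. It holds in simply connected manifolds without conjugate points and, by a theorem of Crittenden \cite{Cr}, in simply connected symmetric spaces. It also passes to Riemannian products.

Part (a) has a partial converse, which we prove in Section \ref{S:proof}.

\begin{proposition}\label{P:loop}
Let $\gamma:[0,\ell]\to\man^n$ be a unit speed geodesic loop such that no $\gamma(s)$, $0<s\leq\ell$, is conjugate to $\gamma(0)$. Suppose that all planes containing $\gamma'(s)$ have the same sectional curvature $k(s)$. Then there is a strictly convex immersion $\Sp^n\to\man^n\times\R$ which is not injective.
\end{proposition}

For $n=2$ the condition on the curvature is automatic. So for surfaces the hypothesis of Theorem \ref{T:loops}(a) is also necessary, except possibly for loops whose first conjugate point is exactly their endpoint.

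\section{Weakly $1/4$-pinched manifolds}\label{S:pinched}

\begin{definition}
$\man^n$ is weakly $1/4$-pinched if it is simply connected and, after scaling, its sectional curvatures satisfy $1/4\leq K\leq1$.
\end{definition}

We always use this normalization. Then the injectivity radius is at least $\pi$ \cite{CG,KS}. The class includes the complex, quaternionic and Cayley projective spaces.

The following lemma starts from the idea of \cite[Lemma 2.2]{ER}, which compares the injectivity radius with Bonnet's bound. Under weak pinching the two bounds coincide, and we must analyze the case of equality.

\begin{lemma}\label{L:pinched}
Let $D$ be a convex domain over a weakly $1/4$-pinched manifold $\man^n$. Let $\Omega\subset\overline D\times\R$ be a closed subset which is a smooth manifold with boundary. Suppose that its interior is open in $D\times\R$, and that the natural map $F:\Omega\to\man\times\R$ is an immersion. Then $F$ is a proper embedding.
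\end{lemma}

\begin{proof}
By Lemma \ref{L:convex}(b), $\overline D$ is a complete length space of dimension $n\geq2$ with curvature locally at least $1/4$ in the sense of Alexandrov. In such a space every triangle has perimeter at most $4\pi$ \cite[\S\S10.3--10.4]{BBI}. In particular $\overline D$ is compact, so $F$ is proper.

Suppose $F(p)=F(q)$ with $p=(a,t)\neq q=(b,t)$. The vectors pointing strictly into $\Omega$ at $p$ and at $q$ form two open cones in $T_{F(p)}(\man\times\R)$. Each is a half-space or the whole space. If they meet, we move $p$ and $q$ slightly along a common vector, and both become interior points. If they do not meet, they are opposite half-spaces. So we may assume that the union of the cones is dense.

Let $m\in\man$ be the common image of $a$ and $b$. A shortest path from $a$ to $b$ is mapped to a geodesic loop at $m$, so $d(a,b)\geq2\pi$. The perimeter bound then gives
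\begin{equation}\label{E:poles}
d(a,z)+d(z,b)=d(a,b)=2\pi\qquad\text{for all } z\in\overline D .
\end{equation}
Take a nonvertical vector in the cone at $p$, and let $\xi\in T_m\man$ be its normalized horizontal part. A short initial arc of the geodesic $\gamma(s)=\exp_m(s\xi)$ lifts to a shortest path from $a$ to a point $z\in D$. By \eqref{E:poles}, this path extends to a shortest path from $a$ to $b$. So $\gamma|_{[0,2\pi]}$ has index zero, by Lemma \ref{L:convex}. For a parallel unit normal field $E$, the index form of $\sin(s/2)E$ gives
$$\int_0^{2\pi}\Big(\frac14-K(\gamma',E)\Big)\sin^2\frac s2\;ds\geq0 .$$
Therefore every plane containing $\gamma'(s)$, $0\leq s\leq2\pi$, has curvature $1/4$.

The same holds for the cone at $q$, and so, by density, for every unit vector $\xi\in T_m\man$. By the Jacobi equation, $\exp_m$ pulls back the metric to one of constant curvature $1/4$ on the open ball of radius $2\pi$. The image of this ball is dense, since $\operatorname{diam}\man\leq2\pi$. Being simply connected, $\man$ is the round sphere of radius $2$. But that sphere has no geodesic loop of length $2\pi$, a contradiction.
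\end{proof}

Following \cite{ER}, an end of $\Sigma$ is a \emph{top} (resp.\ \emph{bottom}) \emph{end} if $h\to+\infty$ (resp.\ $-\infty$) along it.

\begin{theorem}\label{T:pinched}
Let $\man^n$ be weakly $1/4$-pinched, and let $\Sigma$ be a complete locally convex hypersurface of $\man^n\times\R$. If $n=2$, assume $\Sigma$ is not a vertical cylinder. Then $\Sigma$ is properly embedded, and one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma$ is a slice $\man\times\{t\}$;
\item[(b)] $\Sigma=S\times\R$, where $S$ bounds an embedded $n$-disk in $\man$;
\item[(c)] $\Sigma$ is homeomorphic to $\Sp^n$;
\item[(d)] $\Sigma$ is diffeomorphic to $\R^n$ and has a top or a bottom end.
\end{enumerate}
In particular, if $\Sigma$ is strictly convex at one point, then (c) or (d) holds.
\end{theorem}

\begin{proof}
Suppose first that $\Sigma$ is not a vertical cylinder. By Theorem \ref{T:fill}(ii) and Lemma \ref{L:pinched}, it is properly embedded. Since $D$ is bounded, convexity along the geodesics from a fixed point shows that $u$ is bounded below, and that $v$, if finite, is bounded above.

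By the Gauss equation, a locally convex hypersurface of $\man\times\R$ has nonnegative sectional curvatures, and they are all positive at points where $\nu\neq0$. If it is complete and noncompact and has such a point, it is diffeomorphic to $\R^n$ by Perelman's theorem \cite{P}. This use of \cite{P} is taken from \cite{ER}.

\begin{quote}
{\bf Case A:} {\it $v=+\infty$.}
\end{quote}

Here $\nu\geq0$, so $h$ is convex on $\Sigma$ by \eqref{E:basic}. If $\Sigma$ is compact, $h$ is constant and (a) holds. Otherwise $\Sigma$ is diffeomorphic to $\R^n$. As $h$ is proper and bounded below, (d) holds.

\begin{quote}
{\bf Case B:} {\it $v$ is finite.}
\end{quote}

Now $\Omega$ and $\Sigma$ are compact. A critical point of $h$ is a critical point of $u$ or of $v$, hence a global minimum of $u$ or a global maximum of $v$. So the only critical values of $h$ are its extremes $h_-<h_+$, and $\{h=h_-\}\subset\Sigma_+$.

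For $c$ slightly larger than $h_-$, the set $U=\{h<c\}$ is relatively compact in $\Sigma_+$. It is connected because $u$ is convex. The graph of the convex function $1/(c-u)$ over $U$ is complete and noncompact, so $U$ is diffeomorphic to $\R^n$. The gradient flow shows that $\{h<h_+\}$ is diffeomorphic to $U$. Likewise $\{h>h_-\}$ is diffeomorphic to $\R^n$. A closed manifold covered by two open cells is homeomorphic to a sphere, by the generalized Schoenflies theorem \cite{Br1}. So (c) holds.

\medskip
It remains to consider $\Sigma=S\times\R$ with $n\geq3$. The Gauss equation and Bonnet's theorem show that $S$ is compact. By the Riccati equation $A'=A^2+R(\cdot,N)N$, a nearby parallel hypersurface on the side of $N$ is strictly convex. Eschenburg \cite[Theorem A]{Es} proved that a closed connected strictly convex hypersurface of a complete manifold with $K\geq0$ and dimension at least $3$ bounds an immersed disk on its convex side. Adding the collar between the two hypersurfaces, as in \cite[Section 5.2]{G}, we obtain an immersed disk $\Delta$ with boundary $S$ and inner normal $N$.

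The interior $D$ of $\Delta$ is a convex domain. Indeed, suppose a limit of geodesics as in Definition \ref{D:convex} first reaches $S$ at a time $s_0<1$. It stays in $\Delta$, so it is tangent to $S$ there. By Bishop's theorem it is not in $D$ just before $s_0$, which is absurd. Lemma \ref{L:pinched}, applied to $\Omega=\Delta\times\R$, now gives (b).
\end{proof}

\begin{remark}
The exception for $n=2$ is needed, since a locally convex curve in $\Sp^2$ may cross itself. Simple connectivity, which is implicit in the injectivity radius estimate used in \cite{ER}, is needed too: Proposition \ref{P:loop} applies to a closed geodesic of length $2\pi/3$ in a lens space $\Sp^3/\mathbb Z_3$.
\end{remark}

The nearly flat capped cylinders of \cite{ER} show that some pinching is required when $n=2$. We now prove that the threshold is exactly $1/4$, in every dimension.

\begin{theorem}\label{T:sharp}
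For every $n\geq2$ and $0<\delta<1/4$ there is a metric on $\Sp^n$ with $\delta\leq K\leq1$ for which $\Sp^n\times\R$ contains a strictly convex immersed sphere that is not embedded.
\end{theorem}

\begin{proof}
Fix $k\in(\delta,1/4)$. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. The usual logarithmic cutoff $\chi(r)=\chi_0(\epsilon\log(r/\epsilon))$ equals $1$ near $r=0$ and vanishes for $r\geq\epsilon$. Moreover $r\chi'$ and $r^2\chi''$ are $O(\epsilon)$. We change the round metric near the great circle $\{r=0\}$ to
$$dr^2+a(r)^2d\alpha^2+\sin^2r\;g_{\Sp^{n-2}},\qquad a(r)=\cos r+\frac{1-k}{2}\,r^2\chi(r),$$
where $0\leq r\leq\pi/2$ and $\alpha\in\R/2\pi\mathbb Z$. This metric is smooth, since $a$ is an even function near $0$.

The curvature operator of this doubly warped product is diagonal, with eigenvalues among $1$, $-a''/a$ and $-(a'/a)\cot r$. The last two are both of the form
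$$1-(1-k)\chi+O(\epsilon),$$
and they equal $k$ at $r=0$. So $k-O(\epsilon)\leq K\leq1+O(\epsilon)$.

The circle $\{r=0\}$ is a closed geodesic of length $2\pi$, and every plane containing its tangent has curvature $k$. Its first conjugate point occurs at distance $\pi/\sqrt k>2\pi$, so Proposition \ref{P:loop} applies. For small $\epsilon$, a rescaling gives $\delta\leq K\leq1$.
\end{proof}

\section{Manifolds without conjugate points}\label{S:noconj}

In this Section $\man^n$ is simply connected and has no conjugate points, so its exponential maps are diffeomorphisms. We use two topological facts. An open star-shaped subset of $\R^n$ is an open cell, i.e., it is homeomorphic to $\R^n$. By Brown's theorem \cite{Br2}, a manifold in which every compact set lies in an open cell is itself an open cell.

\begin{theorem}\label{T:Hadamard}
Let $\man^n$ be simply connected and without conjugate points. A complete locally convex hypersurface $\Sigma$ of $\man^n\times\R$ containing no complete geodesic is properly embedded, bounds a convex set, and is homeomorphic to $\Sp^n$ or $\R^n$.
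\end{theorem}

\begin{proof}
By Theorem \ref{T:loops}(b), only the topology remains to be determined. We keep the notation of Theorem \ref{T:fill}. By Lemma \ref{L:convex}, $D$ is identified with an open convex subset of $\man$, so it is an open cell. If $v=+\infty$, Lemma \ref{L:dichotomy} places every compact subset of $\Sigma$ in some $\phi_r(\Sigma_+)$, which is homeomorphic to $D$. Hence $\Sigma$ is an open cell.

Suppose $v$ is finite. For $o\in W$, Lemma \ref{L:convex} shows that radial projection from $o$ is a homeomorphism from $\Sigma$ onto the open set
$$E_o=\{\eta\in S_oW:\ e(\eta)<\infty\}\subset\Sp^n .$$
If $D$ is bounded, so is $W$, and then $E_o=\Sp^n$. Assume from now on that $D$ is unbounded. By a \emph{ray} we mean a unit speed geodesic of $D$ defined on a closed half-line. Since $e$ is continuous, some ray starts at each point of $D$.

\begin{quote}
{\bf Claim:} {\it For each compact set $C\subset\Sigma$ there is $z_*\in D$ such that no ray from $z_*$ passes through a point $z$ with $(z,v(z))\in C$.}
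\end{quote}

{\it Proof of the Claim:} Otherwise, letting the initial point go to infinity, we find rays $\gamma_k:[-\ell_k,\infty)\to D$ with $\ell_k\to\infty$ and $(\gamma_k(0),v(\gamma_k(0)))\in C$. Set $v_k=v\circ\gamma_k$ and $w_k=(v-u)\circ\gamma_k$. A concave function on $D$ is bounded above on bounded sets, so $w_k(0)\leq L$ for some $L$. Being concave and positive, $w_k$ is nondecreasing, and $w_k'(-\ell_k/2)\leq2L/\ell_k$. As $0\leq-v_k''\leq-w_k''$, we obtain
$$\int_{-\ell_k/2}^{\infty}|v_k''|\,ds\leq\frac{2L}{\ell_k}.$$
So the curves $(\gamma_k(s),v_k(s))$, $s\geq-\ell_k/2$, lie in $\Sigma$ and have ambient total curvature tending to zero. Each extends a length at least $\ell_k/2$ on both sides of a point of $C$. Parametrize them by arc length from that point. Since $\Sigma$ is complete, a subsequence converges to a complete geodesic contained in $\Sigma$. This contradiction proves the Claim.

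\medskip
Given $C$, take such a point $z_*$ and a point $o\in W$ over it. Let $U$ be the set of $\eta\in\Sp^n\setminus\{\partial_t\}$ for which the closed meridian arc from $-\partial_t$ to $\eta$ lies in $E_o$. In stereographic coordinates $U$ is open and star-shaped, so it is an open cell.

We check that $U$ contains the radial projection $\eta$ of each $p\in C$. By the Claim, $\eta\neq\partial_t$, and clearly $-\partial_t\in U$. Otherwise let $\xi$ be the normalized horizontal part of $\eta$. If $e(\xi)<\infty$, the whole meridian through $\eta$ lies in $E_o$. If $e(\xi)=\infty$, the Claim shows that $p$ lies on the graph of $u$ over $\gamma_\xi$. Then every half-line from $o$ in $Q_\xi$ with smaller slope also meets this graph. In both cases $\eta\in U$. Thus $C$ lies in an open cell, and $\Sigma$ is homeomorphic to $\R^n$.
\end{proof}

\subsection{A note on Sacksteder's theorem}

In Euclidean space, one point of strict convexity makes a complete locally convex hypersurface embedded \cite{Sa}. Theorem \ref{T:pinched} shows that the same is true over a weakly $1/4$-pinched base. It fails over $\Hy^n$, for every $n\geq2$.

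Write the metric of $\Hy^n\times\R$ as $dr^2+\cosh^2r\,g_{\Hy^{n-1}}+dt^2$. Let $\Sigma=c\times\Hy^{n-1}$, where $c$ is the closed curve
$$r(\sigma)=\sin\sigma,\qquad t(\sigma)=-\cos\sigma+\tfrac13\sin^3(\sigma/2),\qquad \sigma\in\R/4\pi\mathbb Z .$$
Here $t'=\lambda\sin\sigma$, with $\lambda=1+\frac14\sin(\sigma/2)$. For $N=(-t'\partial_r+r'\partial_t)/|c'|$, the principal curvatures are
$$\frac{\lambda+\lambda'\sin\sigma\cos\sigma}{|c'|^3}>0\qquad\text{and}\qquad\frac{\lambda\,r\tanh r}{|c'|}\geq0,$$
the second with multiplicity $n-1$. So $\Sigma$ is complete, properly immersed, real analytic and locally convex, and it is strictly convex on the dense open set $\{r\neq0\}$. It is not embedded, because two different branches of $c$ pass through $c(0)=c(2\pi)$.

Hence the hypothesis on complete geodesics in Theorems \ref{T:fill}(i), \ref{T:loops} and \ref{T:Hadamard} cannot be replaced by strict convexity at one point, or even almost everywhere.

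\section{Proof of Proposition \ref{P:loop}}\label{S:proof}

The sphere will be a level set of a strictly convex function defined over a thin immersed neighborhood of $\gamma$.

Since there are no conjugate points, the equation $j''+kj=0$ has a solution which is positive on $[0,\ell]$. Choose $\tau$ with $\tau'=j^{-2}$ and $\tau(0)=-\tau(\ell)$, and put $\rho=\tau(\ell)$. Then $j\tau$ is a second solution. On $[0,\ell]\times\R^{n-1}$, set
$$q(s,Y)=\tau(s)^2+\frac{|Y|^2}{j(s)^2},\qquad \mathcal B=\{q\leq\rho^2\}.$$
In the coordinates $(\tau,Y/j)$, the set $\mathcal B$ is a closed round ball.

Let $E_1,\dots,E_{n-1}$ be a parallel orthonormal frame normal to $\gamma$. For small $\epsilon>0$, the map
$$G_\epsilon(s,Y)=\exp_{\gamma(s)}\Big(\epsilon\sum_iY_iE_i(s)\Big)$$
is an immersion of $\mathcal B$. In the Fermi coordinates $(s,y)$, $y=\epsilon Y$, the metric satisfies
$$g_{ss}=1-k(s)|y|^2+O(|y|^3),\qquad g_{si}=O(|y|^2),\qquad g_{il}=\delta_{il}+O(|y|^2).$$
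So all Christoffel symbols are $O(|y|)$, and $\Gamma^i_{ss}=k\,y_i+O(|y|^2)$. Passing to the coordinates $(s,Y)$ multiplies $\Gamma^i_{ss}$ by $\epsilon^{-1}$ and the other symbols by nonnegative powers of $\epsilon$. Therefore, as $\epsilon\to0$, the connections induced by $G_\epsilon$ converge uniformly on $\mathcal B$ to a connection $\nabla^0$ with geodesic equations
$$\ddot s=0,\qquad \ddot Y=-k(s)\,\dot s^2\,Y .$$

A geodesic of $\nabla^0$ is either a straight line in a hyperplane $s=\mathrm{const}$, or satisfies $Y=j\,(Y_0+\tau Y_1)$ for constant vectors $Y_0,Y_1$. In both cases it is a reparametrized straight line in the coordinates $(\tau,Y/j)$. Hence the $\nabla^0$-Hessian of $q$ is positive definite on $\ker dq$ at every point of $\mathcal B$, including the center. By compactness, $\operatorname{Hess}^0q+\Lambda\,dq^2$ is positive definite on $\mathcal B$ for some large $\Lambda>0$. Thus $\psi=\exp(\Lambda q)$ has positive definite Hessian for $\nabla^0$, and so also for the metric induced by $G_\epsilon$ when $\epsilon$ is small.

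Fix such an $\epsilon$. The function $\psi+t^2$ has positive definite Hessian on $\mathcal B\times\R$. Its regular level set
$$\{\psi+t^2=\exp(\Lambda\rho^2)\}$$
is a sphere, and $G_\epsilon\times\mathrm{id}$ immerses it in $\man\times\R$ as a strictly convex hypersurface. The points $(s,Y,t)=(0,0,0)$ and $(\ell,0,0)$ lie on this sphere, and both are mapped to $(\gamma(0),0)$. So the immersion is not injective. \hfill$\square$

\end{document}
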